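\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm1}{Theorem}
\newtheorem{thm2}{Theorem}[section]
\newtheorem{lem2}[thm2]{Lemma}
\newtheorem{prop2}[thm2]{Proposition}
\newtheorem{coro2}[thm2]{Corollary}
\theoremstyle{definition}
\newtheorem{defn2}[thm2]{Definition}
\newtheorem{rmk2}[thm2]{Remark}
\newtheorem{exam2}[thm2]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
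\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Theta characteristics and noncongruence cusp forms of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each theta characteristic of a modular curve defines a space of weight one modular forms, and the Hodge bundle $\omega$ defines the classical one. Oh proposed that, at fine level, $\omega$ tends to have more sections than the other theta characteristics. We prove a statistical form of this expectation and disprove the pointwise form. For odd $N$, all but a proportion $\exp(-N/2)$ of the theta characteristics of $X(N)$ have no cusp form of weight one. This follows from a Gaussian bound for the number of $p$-torsion points on a translate of $W_d$, valid for every curve with good reduction above $p$. In the other direction, if $N$ is a large even square, then some theta characteristic of $X_1(N)$ has at least $N^{5/4-\varepsilon}$ independent cusp forms of weight one, while $\omega$ has $O(N^{1+\varepsilon})$.
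\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riemann--Roch theorem gives the dimension of a space of modular forms in every weight except one. The reason for the exception is geometric. If $D$ is the cuspidal divisor of a modular curve $X(\Gamma)$ of genus $g$, then the Hodge bundle $\omega$ is a \emph{theta characteristic}, meaning a square root of $\Omega^1(D)$. Serre duality therefore relates weight one only to itself, and all that remains is the formula
\[\dim M_1(\Gamma)-\dim S_1(\Gamma)=\frac n2,\qquad n=\deg D.\]
The best upper bounds for $\dim S_1$, due to Duke \cite{Duke} and Michel--Venkatesh \cite{MV}, depend on the Hecke operators and on the Galois representations of Deligne--Serre \cite{DS}.

There are $4^g$ theta characteristics $\nu$. The sections of $\nu$ are the weight one forms for a subgroup $\Gamma_\nu\le\SL_2(\bZ)$ with the same projective image as $\Gamma$. Building on \cite{KSV} and \cite{Kiming}, Oh proved that, for the standard levels $\Gamma$, the group $\Gamma_\nu$ is noncongruence whenever $\nu\ne\omega$ \cite[Theorem 1]{Oh}. He also found that $\omega$ has the most sections on $X_1(23)$ and the fewest on $X_1(35)$. His Introduction closes with a heuristic, based on the absence of Hecke operators for $\Gamma_\nu$, according to which $S_1(\Gamma)$ should tend to be larger than $S_1(\Gamma_\nu)$ at sufficiently fine level, and he asks for a precise version. This leads to the question we study.
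\[\text{How many cusp forms of weight one does a theta characteristic have?}\]

\subsubsection*{Typical theta characteristics and torsion points on $W_d$}
\hfill

Our first result is that almost all of the groups $\Gamma_\nu$ have an exact dimension formula in weight one.

\begin{thm1}\label{T1}
Let $N\ge5$ be odd and $\Gamma=\Gamma(N)$. The average of $\dim S_1(\Gamma_\nu)$ over all theta characteristics $\nu$ is at most $\exp(-N/2)$. In particular, all but a proportion $\exp(-N/2)$ of them satisfy
\[S_1(\Gamma_\nu)=0,\qquad\dim M_1(\Gamma_\nu)=\frac n2.\]
For odd $N$ outside a set of density zero, the same holds for $\Gamma=\Gamma_1(N)$, with $\exp(-(\log N)^{6/5})$ in place of $\exp(-N/2)$.
\end{thm1}

We prove this as Theorem \ref{Typical}. It follows that, for almost all odd $N$, the Hodge bundle of $X(N)$ or $X_1(N)$ has strictly more sections than almost every theta characteristic (Corollary \ref{HodgeWins}).

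Theorem \ref{T1} is a case of a general fact about curves.

\begin{thm1}\label{T2}
Let $C$ be a smooth projective curve of genus $g\ge1$ over $\overline\bQ$, with good reduction at a place above a prime $p$, and let $J$ be its Jacobian. For every line bundle $A$ on $C_\bC$ of degree $g-1-c$ with $c>0$,
\[\frac1{p^{2g}}\sum_{L\in J[p]}h^0(A\otimes L)\le\frac{p^2g}{8c}\exp\left(-\frac{2c^2}{p^2g}\right).\]
\end{thm1}

This is contained in Theorem \ref{Gaussian}. Take $p=2$, and let $W_d$ be the locus of effective classes of degree $d$. The theorem implies that, as $g\to\infty$, a translate of $W_d$ misses almost all of $J[2]$ once $d\le g-1-\sqrt{g\log g}$. This range is optimal up to the factor $\sqrt{\log g}$ (Example \ref{Hyperelliptic}).

The closest earlier results that we know concern theta divisors. Marcucci--Pirola \cite{MP} showed that a translate of the theta divisor, and hence of $W_d$ for $d<g$, misses at least $2^g$ points of $J[2]$. Pareschi--Salvati Manni \cite{PSM} raised this to $3^g$, and Pareschi \cite{Pareschi} treated torsion of higher order. These results hold for every principally polarized abelian variety, but the proportion $(3/4)^g$ that they provide tends to zero.

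To prove Theorem \ref{T2}, we reduce the vector bundle $\bigoplus_{L\in J[p]}L$ modulo $p$. The reduction is built out of twists of a single bundle of rank $p^g$, attached to the kernel of Frobenius. In \S2 we factor this bundle as a tensor product of $g$ bundles of rank $p$, in a way that depends on a free choice of $g$ points of the curve. We thus obtain a filtration by \emph{general} line bundles, whose degrees are distributed like a random walk of length $g$. The use of $p$-adic methods to keep $p$-torsion off the theta divisor goes back to Anderson \cite{Anderson} (see also \cite{KY}), and the restriction of the Poincar\'e bundle to an infinitesimal subgroup occurs in the work of Raynaud \cite{Raynaud}.

\subsubsection*{Theta characteristics with more sections than the Hodge bundle}
\hfill

In view of Theorem \ref{T1}, one might hope that $\omega$ eventually has the most sections. This fails by a power of the level.

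\begin{thm1}\label{T3}
Let $N$ be a sufficiently large even square and $\Gamma=\Gamma_1(N)$. There is a theta characteristic $\nu$ such that
\[\dim S_1(\Gamma_\nu)\gg\frac{N^{5/4}}{(\log\log N)^2},\qquad\text{whereas}\qquad\dim S_1(\Gamma)\ll_\varepsilon N^{1+\varepsilon}.\]
Moreover, every congruence subgroup contains a congruence subgroup for which some theta characteristic has more sections than $\omega$.
\end{thm1}

The precise statement is Theorem \ref{Many}. The additional forms are forced by an automorphism of large even order that fixes many cusps. We twist $\omega$ by $2$-torsion line bundles made from these cusps, and apply Riemann--Roch to each isotypic component, in the manner of Chevalley--Weil. For involutions, this way of producing theta characteristics with sections is due to Beauville \cite{Beauville}. For an automorphism of order $e$, a random choice of the twist gains a factor $\sqrt e$.

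Some questions remain open. Theorem \ref{T1} uses good reduction at $2$, and we do not prove it for even $N$ (but see Remark \ref{EvenLevel}). The curves $X_1(N)$ of prime level have too few cusps for the method to give vanishing. We also do not know whether the exponent $5/4$ is best possible.

\subsection{Notations}
The letter $\Gamma$ denotes a congruence subgroup contained in $\Gamma_1(N)$ for some $N\ge5$. Thus $\Gamma$ is torsion-free and its cusps are regular. We write $D$ for the reduced cuspidal divisor of the compact curve $X(\Gamma)$, $n$ for its degree, and $\mu$ for the index of the image of $\Gamma$ in $\PSL_2(\bZ)$. The genus is $g=1+\mu/12-n/2$.

The Kodaira--Spencer isomorphism is $\omega^{\otimes2}\cong\Omega^1(D)$. Hence the theta characteristics are the bundles $\nu=\omega\otimes L$ with $L^{\otimes2}$ trivial. Such an $L$ corresponds to a character $\rho_L:\Gamma\to\{\pm1\}$ that is trivial on parabolic elements. With $\Gamma_\nu=\{\rho_L(\gamma)\gamma:\gamma\in\Gamma\}$, we have
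\[M_1(\Gamma_\nu)=H^0(X(\Gamma),\nu),\qquad S_1(\Gamma_\nu)=H^0(X(\Gamma),\nu(-D)).\]
The degree of $\nu(-D)$ is $g-1-n/2$, and Riemann--Roch gives
\begin{equation}\label{RR}
\dim M_1(\Gamma_\nu)=\dim S_1(\Gamma_\nu)+n/2.
\end{equation}

All curves are connected. We put $x^+=\max(x,0)$, and write $\bE$ for expectation, $\varphi$ for Euler's function, and $w(N)$ for the number of distinct primes dividing $N$.

\section{The Poincar\'e bundle on the kernel of Frobenius}

In this section, $C$ is a smooth projective curve of genus $g\ge1$ over an algebraically closed field $k$ of characteristic $p>0$. Let $J$ be its Jacobian and $\cP$ a Poincar\'e bundle on $C\times J$. Projections to $C$ are denoted by $\pr$.

\begin{defn2}
For a finite subscheme $Z\subset J$, put
\[\cU_Z:=\pr_*(\cP|_{C\times Z}).\]
\end{defn2}

This is a vector bundle on $C$ whose rank is the length of $Z$. Its isomorphism class does not depend on the normalization of $\cP$, because every line bundle on $Z$ is trivial. For $L\in J(k)$, we have $\cU_{L+Z}\cong L\otimes\cU_Z$.

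Let $J[F]$ be the kernel of the relative Frobenius $F:J\to J^{(p)}$. It is the subscheme of length $p^g$ at the origin that is cut out by the $p$-th powers of the elements of the maximal ideal. We will express $\cU_{J[F]}$ through the following bundles.

\begin{defn2}
Let $P\in C(k)$, let $t$ be a local parameter at $P$, and let $Z_P=\Spec k[t]/(t^p)\subset C$. With $\Delta\subset C\times C$ the diagonal, put
\[E_P:=\pr_*\bigl(\cO(\Delta)|_{C\times Z_P}\bigr)\otimes\cO_C(-P).\]
\end{defn2}

\begin{lem2}\label{OnePoint}
There is an exact sequence of vector bundles
\[0\to\cO_C(-P)^{\oplus(p-1)}\to E_P\to\cO_C((p-1)P)\to0.\]
\end{lem2}
\begin{proof}
Let $E'=E_P(P)$. The filtration of $E'$ by the subbundles $t^jE'$ has $p$ successive quotients, each isomorphic to $\cO_C(P)$. Hence $\det E'\cong\cO_C(pP)$.

Through the map $\cO\to\cO(\Delta)$, the functions $1,t,\dots,t^{p-2}$ give sections of $E'$. Away from $P$ they are part of a basis. Near $P$, let $z$ be the parameter $t$ on the first factor, so that $u=(z-t)^{-1}$ generates $\cO(\Delta)$ near $(P,P)$. Then $u,tu,\dots,t^{p-1}u$ is a local basis of $E'$, and
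\[t^j=z\cdot t^ju-t^{j+1}u.\]
Setting $z=0$ shows that the $p-1$ sections are independent at $P$ too. They span a trivial subbundle, and the quotient line bundle is $\det E'$. Now twist by $\cO_C(-P)$.
\end{proof}

\begin{prop2}\label{Factor}
Let $P_1,\dots,P_g\in C(k)$ be distinct points with $h^0(P_1+\dots+P_g)=1$. Then
\[\cU_{J[F]}\cong E_{P_1}\otimes\dots\otimes E_{P_g}.\]
\end{prop2}
\begin{proof}
Consider the morphism
\[\alpha:C^g\to J,\qquad(x_1,\dots,x_g)\mapsto\cO_C\Bigl(\sum_i(x_i-P_i)\Bigr).\]
Its cotangent map at $(P_1,\dots,P_g)$ is the evaluation $H^0(\Omega_C^1)\to\bigoplus_i\Omega^1_C|_{P_i}$. The kernel is $H^0(\Omega^1_C(-\sum P_i))$, which vanishes by Riemann--Roch. Thus $\alpha$ is \'etale at this point, and it identifies the completed local ring of $J$ at the origin with $k[[t_1,\dots,t_g]]$, where $t_i$ is a parameter at $P_i$.

In characteristic $p$, the $p$-th powers of the elements of $(t_1,\dots,t_g)$ generate the ideal $(t_1^p,\dots,t_g^p)$. So $\alpha$ restricts to an isomorphism
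\[Z_{P_1}\times\dots\times Z_{P_g}\xrightarrow{\ \sim\ }J[F].\]
By the universal property of $\cP$, its pullback to $C\times\prod_iZ_{P_i}$ is the tensor product of the pullbacks of the line bundles $\cO(\Delta)|_{C\times Z_{P_i}}\otimes\pr^*\cO_C(-P_i)$. Since $C\times\prod_iZ_{P_i}$ is the fiber product over $C$ of the finite flat $C$-schemes $C\times Z_{P_i}$, the direct image of this tensor product is $\bigotimes_iE_{P_i}$.
\end{proof}

The left side of Proposition \ref{Factor} does not involve the points $P_i$. We may therefore choose them after fixing a line bundle whose cohomology we wish to bound.

\begin{defn2}\label{Walk}
Let $\xi_1,\dots,\xi_g$ be independent random variables, each equal to $-1$ with probability $1-1/p$ and to $p-1$ with probability $1/p$. For $c\in\bZ$, put
\[\beta_p(g,c):=\bE(\xi_1+\dots+\xi_g-c)^+.\]
\end{defn2}

\begin{coro2}\label{CharP}
For every line bundle $A$ on $C$ of degree $g-1-c$,
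\[h^0(A\otimes\cU_{J[F]})\le p^g\beta_p(g,c),\qquad h^0(A\otimes\cU_{J[p]})\le p^{2g}\beta_p(g,c).\]
Here $J[p]$ is the scheme-theoretic kernel of multiplication by $p$.
\end{coro2}
\begin{proof}
For $a\in\{-1,p-1\}^g$, consider the morphism
\[C^g\to\Pic^{g-1-c+\sum a_i}(C),\qquad(P_1,\dots,P_g)\mapsto A\Bigl(\sum_ia_iP_i\Bigr).\]
The $a_i$ are nonzero in $k$. The computation in Proposition \ref{Factor} therefore shows that this morphism is generically \'etale, hence dominant. A general line bundle of degree $d$ has $h^0=(d+1-g)^+$. As there are finitely many $a$, we can choose one tuple $(P_i)$ that satisfies the hypothesis of Proposition \ref{Factor} and has
\[h^0\Bigl(A\Bigl(\sum_ia_iP_i\Bigr)\Bigr)=\Bigl(\sum_ia_i-c\Bigr)^+\qquad\text{for all }a.\]

By Proposition \ref{Factor} and Lemma \ref{OnePoint}, $A\otimes\cU_{J[F]}$ has a filtration whose quotients are the line bundles $A(\sum a_iP_i)$. The one indexed by $a$ occurs $(p-1)^{\#\{i\,:\,a_i=-1\}}$ times, which is $p^g$ times the probability that $(\xi_i)=a$. Adding up their values of $h^0$ proves the first inequality.

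For the second, write $[p]=V\circ F$, with $V$ the Verschiebung. Then $J[p]=F^{-1}(\ker V)$, and $\ker V$ has length $p^g$. Pull back a composition series of $\cO_{\ker V}$ along the flat morphism $F$. This gives a filtration of $\cO_{J[p]}$ with $p^g$ quotients, each the structure sheaf of a fiber $L+J[F]$ with $L\in J(k)$. Pulling back to $C\times J$, tensoring with $\cP$ and applying $\pr_*$ is exact on sheaves of finite length. So $\cU_{J[p]}$ has a filtration with $p^g$ quotients of the form $L\otimes\cU_{J[F]}$. It remains to apply the first inequality to each $A\otimes L$.
\end{proof}

\section{Torsion twists of a line bundle are rarely effective}

We return to characteristic zero. A curve over $\overline\bQ$ has \emph{good reduction above $p$} if it has a smooth projective model over the local ring of some number field at some prime above $p$. We fix an embedding $\overline\bQ\hookrightarrow\bC$.

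\begin{thm2}\label{Gaussian}
Let $C/\overline\bQ$ be a smooth projective curve of genus $g\ge1$ with good reduction above $p$, and let $J$ be its Jacobian. For every line bundle $A$ on $C_\bC$ of degree $g-1-c$,
\[\frac1{p^{2g}}\sum_{L\in J[p]}h^0(A\otimes L)\le\beta_p(g,c).\]
If $c>0$, then
\[\beta_p(g,c)\le\frac{p^2g}{8c}\exp\left(-\frac{2c^2}{p^2g}\right).\]
\end{thm2}
\begin{proof}
The function $A\mapsto\sum_Lh^0(A\otimes L)$ is upper semicontinuous on the $\overline\bQ$-scheme $\Pic^{g-1-c}(C)$, so its maximum is attained at a $\overline\bQ$-point. We may thus assume that $A$ is defined over $\overline\bQ$.

After enlarging the number field, we have a discrete valuation ring $R$ of residue characteristic $p$ and a smooth projective model $\mathcal C/R$ with a section, such that $A$ is defined on the generic fiber. Since $\mathcal C$ is regular, $A$ extends to a line bundle $\mathcal A$ on $\mathcal C$, of the same degree on both fibers. The relative Jacobian $\mathcal J$ is an abelian scheme, and there is a Poincar\'e bundle $\cP$ on $\mathcal C\times_R\mathcal J$. The group scheme $\mathcal J[p]$ is finite flat over $R$. Hence
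\[\mathcal V:=\mathcal A\otimes\pr_*\bigl(\cP|_{\mathcal C\times_R\mathcal J[p]}\bigr)\]
is a vector bundle on $\mathcal C$, and its formation commutes with base change.

On the geometric generic fiber, $\mathcal V$ is $\bigoplus_{L\in J[p]}A\otimes L$. On the geometric special fiber, it has at most $p^{2g}\beta_p(g,c)$ independent sections, by Corollary \ref{CharP}. The first inequality follows from the semicontinuity of $h^0$.

Each $\xi_i$ has mean zero and lies in an interval of length $p$. Hoeffding's lemma \cite{Hoeffding} then gives $\bE\exp(s\xi_i)\le\exp(p^2s^2/8)$. For $s>0$ we also have $y^+\le\exp(sy)/(2s)$. Therefore
\[\beta_p(g,c)\le\frac1{2s}\exp\left(\frac{gp^2s^2}8-sc\right),\]
and the choice $s=4c/(p^2g)$ gives the second inequality.
\end{proof}

The scale $c\approx\sqrt g$ cannot be lowered.

\begin{exam2}[Hyperelliptic curves]\label{Hyperelliptic}
The curve $y^2+y=x^{2g+1}$ has genus $g$ and good reduction at $2$. Its $2$-torsion line bundles are the $\cO(T-|T|\infty)$, where $T$ runs over the sets of at most $g$ of the $2g+1$ finite Weierstrass points, and these bundles are distinct. Take $A=\cO((g-1-c)\infty)$. The twist of $A$ indexed by $T$ is effective if $|T|\le g-1-c$. Thus the proportion of effective twists is at least
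\[4^{-g}\sum_{j\le g-1-c}\binom{2g+1}j.\]
By the central limit theorem, this stays away from zero as $g\to\infty$ with $c=O(\sqrt g)$.
\end{exam2}

\section{Almost every theta characteristic has no cusp form of weight one}

For cusp forms of weight one, the defect $c$ is half the number of cusps. On $X(N)$ it has the order of $g^{2/3}$, well beyond $\sqrt g$.

\begin{thm2}\label{Typical}
Let $N\ge5$ be odd, and let $\Gamma$ be $\Gamma(N)$ or $\Gamma_1(N)$. Then
\begin{equation}\label{Average}
\frac1{4^g}\sum_\nu\dim S_1(\Gamma_\nu)\le\frac{\mu}{12n}\exp\left(-\frac{3n^2}{2\mu}\right),
\end{equation}
where $\nu$ runs over the theta characteristics. Furthermore, the following hold.
\begin{enumerate}
\item If $\Gamma=\Gamma(N)$, the right side is at most $\exp(-N/2)$.
\item If $\Gamma=\Gamma_1(N)$, $N$ is sufficiently large and $w(N)\ge0.9\log\log N$, the right side is at most $\exp(-(\log N)^{6/5})$.
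\end{enumerate}
\end{thm2}
\begin{proof}
If $g=0$, then $\nu(-D)$ has negative degree and the left side vanishes. Suppose that $g\ge1$. The curve $X(\Gamma)$ has a smooth projective model over $\bZ[\zeta_N,1/N]$ by \cite{DR}, so it has good reduction above $2$. Apply Theorem \ref{Gaussian} with $p=2$, $A=\omega(-D)$ and $c=n/2$. The left side of \eqref{Average} is then at most $(g/n)\exp(-n^2/(8g))$. This expression increases with $g$, and $g\le\mu/12$. We obtain \eqref{Average}.

\begin{enumerate}
\item For $\Gamma(N)$ we have $\mu=Nn$. As $N$ is odd,
\[n=\frac{N^2}2\prod_{\ell\mid N}(1-\ell^{-2})>\frac{4N^2}{\pi^2},\]
the product being over primes. The right side of \eqref{Average} is thus at most $(N/12)\exp(-6N/\pi^2)$. The claim follows from $6/\pi^2>0.6$ and $N/12\le\exp(N/10)$.

\item For $\Gamma_1(N)$ we have $\mu\le N^2/2$. Keeping only the divisors $d$ with $(d,N/d)=1$, we find
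\[n=\frac12\sum_{d\mid N}\varphi(d)\varphi(N/d)\ge2^{w(N)-1}\varphi(N).\]
Since $\varphi(N)\gg N/\log\log N$ and $0.9\log4>1.24$, it follows that $n^2/\mu\gg(\log N)^{1.24}$. The factor $\mu/(12n)$ is at most $N^2$, and the claim follows.\qedhere
\end{enumerate}
\end{proof}

By the theorem of Hardy--Ramanujan, the integers with $w(N)<0.9\log\log N$ have density zero. The proportion of $\nu$ with $S_1(\Gamma_\nu)\ne0$ is at most the average in \eqref{Average}. Together with \eqref{RR}, this proves Theorem \ref{T1}.

\begin{coro2}\label{HodgeWins}
Let $\Gamma$ be $\Gamma(N)$ or $\Gamma_1(N)$. As $N\to\infty$ through the odd integers outside a set of density zero, the proportion of theta characteristics $\nu$ with $h^0(\nu)<h^0(\omega)$ tends to $1$.
\end{coro2}
\begin{proof}
The reciprocals of the primes $\ell\equiv23\pmod{24}$ have divergent sum, so almost every $N$ is divisible by such a prime. In that case the eta product $\eta(z)\eta(\ell z)$ is a nonzero element of $S_1(\Gamma_1(\ell))\subset S_1(\Gamma)$. Hence $h^0(\omega)>n/2$, while $h^0(\nu)=n/2$ for almost all $\nu$ by Theorem \ref{T1}.
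\end{proof}

\begin{rmk2}\label{EvenLevel}
At an arbitrary level $N$, we may apply Theorem \ref{Gaussian} to $X(N)$ with the least prime $p\nmid N$, which is $O(\log N)$. Here $c^2/g\gg N$. So there is an absolute $\delta>0$ with the following property for large $N$. Among the characters of $\Gamma(N)$ of order dividing $p$ that are trivial on parabolic elements, all but a proportion $\exp(-\delta N/\log^2N)$ admit no nonzero cusp form of weight one.
\end{rmk2}

\section{The Hodge bundle is not the most special theta characteristic}

The proof of Theorem \ref{T3} has two independent parts. The first produces sections of some $\nu$ from an automorphism, and the second bounds the sections of $\omega$ by counting Artin representations.

\subsection{Theta characteristics attached to an automorphism of even order}

\begin{prop2}\label{Automorphism}
Let $C$ be a compact Riemann surface, $D$ a reduced effective divisor of degree $n$, and $H$ a cyclic group of automorphisms of even order $e$ that preserves $D$. Let $\kappa$ be an $H$-equivariant line bundle with an equivariant isomorphism $\kappa^{\otimes2}\cong\Omega^1_C(D)$. Suppose that $f\ge e$ points of $D$ are fixed by all of $H$. Then there is a line bundle $L$ with $L^{\otimes2}\cong\cO_C$ and
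\[h^0(\kappa\otimes L(-D))\ge\frac{(f-e)\sqrt e}{14}-\frac n4.\]
\end{prop2}
\begin{proof}
Let $\pi:C\to Y=C/H$ be the quotient map. If $B$ is an equivariant line bundle on $C$, then $\pi_*B$ is a direct sum of line bundles $(\pi_*B)^\psi$, one for each character $\psi$ of $H$. Write $\chi_\psi(B)$ for the Euler characteristic of $(\pi_*B)^\psi$. Then
\begin{equation}\label{Isotypic}
h^0(B)\ge\sum_\psi\chi_\psi(B)^+=\frac12\sum_\psi|\chi_\psi(B)|+\frac12\chi(B).
\end{equation}
From now on, $B=\kappa(-D)$, so that $\chi(B)=-n/2$.

Let $P\in D$ be one of the $f$ fixed points. The group $H$ acts on the tangent line at $P$ by a faithful character $\tau_P$, and on the fiber of $\kappa$ by a character $\kappa_P$. The residue trivializes $\Omega^1_C(D)|_P$ equivariantly, so $\kappa_P^2=1$. The representation of $H$ on $B(\frac e2P)/B$ is the sum of the $e/2$ distinct characters
\[\kappa_P\tau_P^j,\qquad0\le j<e/2.\]
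Put $s_P(\psi)=1$ if $\psi$ is one of these, and $s_P(\psi)=-1$ otherwise.

There are at most $2\varphi(e)\le e$ possibilities for the function $s_P$. Sort the fixed points according to $s_P$, and discard one point from each class of odd size. This gives disjoint sets $S_1,\dots,S_e$, some possibly empty, of even sizes $f_i$, such that $\sum f_i\ge f-e$ and $s_P$ equals a fixed $\{\pm1\}$-valued function $s_i$ for all $P\in S_i$.

Let $T$ be a union of some of the $S_i$. As $|T|$ is even, $\cO_Y(\pi(T))$ has a square root $A_T$. Define the equivariant line bundle
\[L_T:=\pi^*A_T^{-1}\otimes\cO_C\bigl(\tfrac e2T\bigr).\]
Its square is trivial because $\pi^*(\pi(T))=eT$. Passing from $B$ to $B(\frac e2T)$ raises $\chi_\psi$ by $\sum_{P\in T}(1+s_P(\psi))/2$. By the projection formula, tensoring with $\pi^*A_T^{-1}$ lowers $\chi_\psi$ by $|T|/2$. Hence
\[\chi_\psi(B\otimes L_T)=\chi_\psi(B)+\frac12\sum_{P\in T}s_P(\psi).\]

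Choose independent uniform signs $\epsilon_1,\dots,\epsilon_e$, and let $T_\pm$ be the union of the $S_i$ with $\epsilon_i=\pm1$. Then
\[\chi_\psi(B\otimes L_{T_+})-\chi_\psi(B\otimes L_{T_-})=\frac12Q_\psi,\qquad Q_\psi:=\sum_i\epsilon_if_is_i(\psi).\]
We have $\bE Q_\psi^2=\sum f_i^2$ and $\bE Q_\psi^4\le3(\sum f_i^2)^2$. H\"older's inequality, in the form $\bE Q_\psi^2\le(\bE|Q_\psi|)^{2/3}(\bE Q_\psi^4)^{1/3}$, and then Cauchy--Schwarz give
\[\bE|Q_\psi|\ge\Bigl(\frac13\sum_if_i^2\Bigr)^{1/2}\ge\frac{f-e}{\sqrt{3e}}.\]
Summing over the $e$ characters, we find a choice of signs with $\sum_\psi|Q_\psi|\ge(f-e)\sqrt{e/3}$. By the triangle inequality, one of the two sets $T=T_\pm$ then satisfies
\[\sum_\psi|\chi_\psi(B\otimes L_T)|\ge\frac{(f-e)\sqrt e}{4\sqrt3}.\]
Apply \eqref{Isotypic} to $B\otimes L_T$, and use $8\sqrt3<14$.
\end{proof}

We now find such automorphisms on modular curves. For $M\ge3$, put
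\[\Gamma^{[M]}:=\begin{cases}\Gamma_1(M^2)&\text{if $M$ is even,}\\\Gamma_1(M^2)\cap\Gamma(2)&\text{if $M$ is odd.}\end{cases}\]

\begin{coro2}\label{Lower}
If $M$ is sufficiently large, then $X(\Gamma^{[M]})$ has a theta characteristic $\nu$ with
\[h^0(\nu(-D))\ge\frac{\varphi(M)^2\sqrt M}{30}.\]
\end{coro2}
\begin{proof}
The group $\Gamma^{[M]}$ is normal in $\Gamma_0(M^2)$. The quotient acts on $X(\Gamma^{[M]})$, and on $\omega$ through the automorphy factor, compatibly with the Kodaira--Spencer isomorphism. For even $M$, the lower right entry embeds this quotient in $(\bZ/M^2\bZ)^\times$. For odd $M$, this entry and reduction modulo $2$ embed it in $(\bZ/M^2\bZ)^\times\times\SL_2(\bF_2)$.

Let $a,b$ be odd integers with $(a,bM)=(b,M)=1$. The matrix
\[u_{a,b}=\begin{pmatrix}1-abM&a^2\\-b^2M^2&1+abM\end{pmatrix}\in\Gamma_0(M^2)\]
fixes the cusp $a/(bM)$. Its lower right entry generates the group of residues modulo $M^2$ that are $1$ modulo $M$, which is cyclic of order $M$. If $M$ is odd, then also $u_{a,b}\equiv\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\pmod2$. So all the $u_{a,b}$ generate the same cyclic subgroup $H$ of $\Gamma_0(M^2)/\Gamma^{[M]}$, of order $e=\lcm(2,M)$. As $-1\not\equiv1\pmod M$, the group $H$ does not contain the class of $-1$, and it acts faithfully on the curve.

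Every cusp $a/(bM)$ as above is fixed by $H$. Its $\Gamma_1(M^2)$-orbit determines the pair $\pm(a,b)$ modulo $M$, and every pair of units modulo $M$ occurs. Hence $H$ fixes at least $\varphi(M)^2/2$ cusps. As $\Gamma^{[M]}$ has index at most $6$ in $\Gamma_1(M^2)$, the total number of cusps is
\[n\le3\sum_{d\mid M^2}\varphi(d)\varphi(M^2/d)\ll_\varepsilon M^{2+\varepsilon}.\]
Proposition \ref{Automorphism} with $\kappa=\omega$ now gives a theta characteristic with
\[h^0(\nu(-D))\ge\frac{\varphi(M)^2\sqrt M}{28}-O_\varepsilon(M^{2+\varepsilon}).\]
The result follows since $\varphi(M)\gg M/\log\log M$.
\end{proof}

\subsection{Comparison with the Hodge bundle}

We need an upper bound that takes all nebentypus characters together. The argument is of a standard kind, and we include it for completeness.

We use the following results. A weight one newform determines, and is determined by, an irreducible Artin representation $\rho:G_\bQ\to\GL_2(\bC)$ whose conductor is the level \cite[Theorems 4.1 and 4.6]{DS}. The component at a prime $\ell$ of the associated automorphic representation corresponds to $\rho|_{G_{\bQ_\ell}}$ under the local Langlands correspondence \cite[\S12]{JL}. This correspondence is compatible with twists, and it sends tamely ramified representations to representations having a nonzero vector fixed by $1+\ell M_2(\bZ_\ell)$ \cite{BH}.

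\begin{prop2}\label{Upper}
We have $\dim S_1(\Gamma_1(M^2))\ll_\varepsilon M^{2+\varepsilon}$.
\end{prop2}
\begin{proof}
A newform of level dividing $M^2$ contributes $O_\varepsilon(M^\varepsilon)$ dimensions. It therefore suffices to count the corresponding representations $\rho$. Such a $\rho$ is either induced from a quadratic field, or \emph{exotic}, with projective image $A_4$, $S_4$ or $A_5$.

\emph{Step 1: induced representations.} Suppose that $\rho$ is induced from a character of conductor $\mathfrak f$ of a quadratic field of discriminant $d$. Then $|d|\,\mathrm N\mathfrak f$ divides $M^2$, which leaves $O_\varepsilon(M^\varepsilon)$ pairs $(d,\mathfrak f)$. The narrow ray class group modulo $\mathfrak f$ has order at most $4h(d)\,\mathrm N\mathfrak f\ll|d|\,\mathrm N\mathfrak f\le M^2$, where $h(d)$ is the class number. So there are $O_\varepsilon(M^{2+\varepsilon})$ induced representations.

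\emph{Step 2: the twists of one exotic representation.} Suppose that $\rho$ is exotic and that $\rho$ and $\rho\otimes\psi$ both have conductor dividing $M^2$. Then $\psi$ is unramified away from $M$. Let $\ell^m$, with $m\ge1$, exactly divide $M$, and let $G^u\subset G_{\bQ_\ell}$ be the upper ramification groups. The conductor exponent of $\rho$ at $\ell$ is
\[\int_{-1}^\infty\codim(\bC^2)^{\rho(G^u)}\,du\le2m.\]
If $\rho(G^u)$ contains a nontrivial scalar, this integral is at least $2(u+1)$. Hence it contains none when $u>m-1$. The projective image has exponent dividing $60$, so $\rho(\gamma)^{60}=1$ for $\gamma\in G^u$ and $u>m-1$. The same is true of $\rho\otimes\psi$, and thus $\psi^{60}$ is trivial on these groups $G^u$.

It follows that $\psi^{60}$ has conductor dividing $M$. At most $60^{w(M)}$ characters of $\prod_{\ell\mid M}\bZ_\ell^\times$ have order dividing $60$. So there are $O_\varepsilon(M^{1+\varepsilon})$ possibilities for $\psi$.

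\emph{Step 3: exotic representations up to twist.} It remains to show that there are $O_\varepsilon(M^{1+\varepsilon})$ twist classes. Each of $A_4,S_4,A_5$ gives one conjugacy class of subgroups of $\PGL_2(\bC)$, and we fix representatives. The number of continuous homomorphisms from $G_{\bQ_\ell}$ to these three groups is bounded independently of $\ell$. Indeed, it is finite for each $\ell$, and for $\ell>5$ every such homomorphism factors through the tame quotient, which is topologically generated by two elements. We may therefore divide the twist classes into $O_\varepsilon(M^\varepsilon)$ families, in each of which the local projective representations at all $\ell\mid M$ are fixed.

Consider one family, and fix a lift $\rho_\ell$ of its projective representation at each $\ell\mid M$. For $\ell>5$ we can take $\rho_\ell$ to be tame. In fact, wild inertia acts on any lift by scalars, and it suffices to twist by a character whose square agrees with the inverse of the determinant on $1+\ell\bZ_\ell$.

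Choose an irreducible $\GL_2(\bZ_\ell)$-subrepresentation $\sigma_\ell$ of the representation of $\GL_2(\bQ_\ell)$ that corresponds to $\rho_\ell$. For $\ell>5$ we can take $\sigma_\ell$ to factor through $\GL_2(\bF_\ell)$, so that $\dim\sigma_\ell\le\ell+1$. For $\ell\le5$ there are finitely many projective representations, and we make these choices once and for all. Then $\sigma=\bigotimes_{\ell\mid M}\sigma_\ell$ is a representation of $K=\GL_2(\widehat\bZ)$ with finite image, and
\[\dim\sigma\ll\prod_{\ell\mid M}(\ell+1)\ll_\varepsilon M^{1+\varepsilon}.\]

Every finite order character of $\prod_{\ell\mid M}\bZ_\ell^\times$ comes from a Dirichlet character. Hence each twist class in the family contains a newform, of some level, whose automorphic representation contains $\sigma$. The number of classes in the family is thus at most $\dim\Hom_K(\sigma,\mathcal S)$, where $\mathcal S$ is the space of adelic holomorphic cusp forms of weight one.

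Since $\GL_2(\bA_f)=\GL_2^+(\bQ)K$, this space of homomorphisms embeds in the space of $\sigma^\vee$-valued cusp forms $\Phi$ of weight one for $\SL_2(\bZ)$. In an eigenbasis for $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, each component of $\Phi$ has an expansion
\[q^\alpha(a_0+a_1q+\cdots),\]
where $\alpha\in(0,1]$ depends only on the eigenvalue. If $a_0=0$ in every component, then $\Phi/\eta^{24}$ is a vector-valued modular form of weight $-11$, holomorphic at infinity, and so it vanishes. Therefore $\dim\Hom_K(\sigma,\mathcal S)\le\dim\sigma$, which completes the count.
\end{proof}

\begin{thm2}\label{Many}
Let $M,R$ be positive integers with $MR$ even and $M$ sufficiently large, and let $\Gamma=\Gamma_1(M^2)\cap\Gamma(R)$. There is a theta characteristic $\nu$ of $X(\Gamma)$ such that
\[\dim S_1(\Gamma_\nu)\ge\frac{\varphi(M)^2\sqrt M}{30},\qquad\text{whereas}\qquad\dim S_1(\Gamma)\ll_\varepsilon(MR)^{2+\varepsilon}.\]
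\end{thm2}
\begin{proof}
As $MR$ is even, $\Gamma\subset\Gamma^{[M]}$. Under $X(\Gamma)\to X(\Gamma^{[M]})$, the Hodge bundle pulls back to the Hodge bundle. So theta characteristics pull back to theta characteristics, and their cusp forms pull back injectively to cusp forms. The lower bound follows from Corollary \ref{Lower}.

The substitution $z\mapsto Rz$ embeds $S_1(\Gamma)$ in $S_1(\Gamma_1(M^2R^2))$. The upper bound follows from Proposition \ref{Upper}.
\end{proof}

The first assertion of Theorem \ref{T3} is the case $R=1$, $N=M^2$. For the second, a given congruence subgroup contains $\Gamma(R)$ for some even $R$. Take $M$ odd and large in terms of $R$. Then Theorem \ref{Many} and \eqref{RR} give $h^0(\nu)>h^0(\omega)$.

\begin{rmk2}
In both of these cases $(M^2,R)$ is odd, so $\Gamma$ satisfies the standing hypothesis of \cite{Oh}. As $\nu\ne\omega$, the group $\Gamma_\nu$ is noncongruence by \cite[Theorem 1]{Oh}.
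\end{rmk2}

\end{document}
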